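\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Short proofs of the dispersive estimates for Schr\"odinger operators on $\R$ and $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $H=-\Delta+V$ on $\R^d$ with $V$ real, and let $P_{ac}$ project onto its
absolutely continuous subspace. This note gives short proofs of the two
$L^1\to L^\infty$ bounds for $e^{itH}P_{ac}$ due to Goldberg and
Schlag~\cite{GS}. Both proofs treat all energies at once.

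\begin{theorem}\label{thm:one}
Let $d=1$ and $\int_\R(1+|x|)|V(x)|\,dx<\infty$. Then
\[
\|e^{itH}P_{ac}\|_{1\to\infty}\les|t|^{-\frac12},\qquad t\ne0.
\]
\end{theorem}

No condition is imposed at zero energy. In~\cite{GS} a second moment of $V$ is
required when zero is a resonance, that is, when the Wronskian of the Jost
solutions vanishes there. Egorova, Kopylova, Marchenko, and Teschl~\cite{EKMT}
removed that requirement, and Theorem~\ref{thm:one} is their stronger form of
the result.

\begin{theorem}\label{thm:three}
Let $d=3$ and $|V(x)|\les\la x\ra^{-\beta}$ for some $\beta>3$, where
$\la x\ra=(1+|x|^2)^{1/2}$. If $H$ has no eigenvalue and no resonance at zero,
then
\[
\|e^{itH}P_{ac}\|_{1\to\infty}\les|t|^{-\frac32},\qquad t\ne0.
\]
\end{theorem}

Resonances in $\R^3$ are defined in Section~\ref{sec:three}.

Under stronger hypotheses these bounds go back to Journ\'e, Soffer, and
Sogge~\cite{JSS} and Yajima~\cite{Y1} for $d=3$, and to Weder~\cite{Wed} for
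$d=1$. Rodnianski and Schlag~\cite{RS} treated small rough potentials in
$\R^3$ by summing the Born series. After~\cite{GS}, Goldberg~\cite{Gol}
reached $\beta>2$. He reduced the problem to showing that the Fourier
transform in $\lambda$ of $(I+VR_0(\lambda))^{-1}f$ has total mass
$\les\|f\|_1$, where $R_0(\lambda)$ is the free resolvent at energy
$\lambda^2$. The simplest earlier proof of Theorem~\ref{thm:three} known to us
is that of Beceanu and Goldberg~\cite{BG}. They obtain this bound by proving a
Wiener theorem for an algebra of operator-valued kernels. That takes a Neumann
series at high energy, local Neumann series at the other energies, and a
partition of unity. They then verify a tail condition, and a translation
continuity condition for a fourth convolution power, the latter by means of
the Agmon--H\"ormander estimates.

We keep the reduction of~\cite{Gol,BG} and dispense with the Wiener theorem
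and the verification of its hypotheses. For $\beta>3$ the operator
$(I+VR_0(\lambda))^{-1}$ has a bounded derivative on a Hilbert space contained
in $L^1$. Once three explicit terms and a phase are removed, what remains
belongs to $H^1$ as a function of $\lambda$. Its Fourier transform is then
integrable by Plancherel and Cauchy--Schwarz. The individual ingredients are
not new. The explicit terms are bounded as in~\cite{RS}. The phase is the one
used for large energies in~\cite{GS}, where similar kernels are credited to
Yajima. Trading smoothness for integrability of the Fourier transform is
Bernstein's classical idea, and to our recollection Yajima~\cite{Y2} also uses
a form of it for dispersive bounds. What we contribute is the observation
that, combined in this way, these facts prove the whole theorem with a single
derivative.

For $d=1$ the simplest earlier proof known to us is that of~\cite{EKMT}, which
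builds on~\cite{GS}. We follow its plan of placing the transmission
coefficient in the Wiener algebra. The hard step there is a lemma of Guseinov,
proved with the Gelfand--Levitan--Marchenko equation and pointwise bounds on
the transformation kernels. We replace that argument by one differentiation,
identity~\eqref{eq:diff} below, which serves in the resonant and non-resonant
cases alike. The idea of comparing Jost solutions with zero-energy solutions
appears in Aktosun and Klaus~\cite{AK} and, in Riccati form, in Hryniv,
Mykytyuk, and Perry~\cite{HMP}.

Besides textbook analysis and spectral theory, we quote the scalar Wiener lemma
for $d=1$ and Kato's theorem on positive eigenvalues for $d=3$. Both are also
quoted in~\cite{GS}, and both are stated below. All estimates on Jost
solutions and resolvents are proved here. The three-dimensional argument does
use $\beta>3$, and it does not recover the larger classes of potentials
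in~\cite{Gol,BG}.

\section{The one-dimensional case}\label{sec:one}

We begin with notation and a standard reduction, both of which will also serve
for $d=3$. Let $\B$ be the Banach algebra of functions
\[
b(\lambda)=\int_\R e^{i\lambda s}\,\mu(ds),\qquad \|b\|_\B=|\mu|(\R),
\]
where $\mu$ is a finite complex measure. Complex conjugation and
multiplication by $e^{i\lambda a}$, $a\in\R$, preserve the norm. By the Riesz
representation theorem, $\|b\|_\B$ is the supremum of $|\int b\phi|$ over
$\phi\in C_c^\infty$ with $\|\hat\phi\|_\infty\le1$. Hence Minkowski's
integral inequality holds for this norm. We identify functions that agree
almost everywhere.

Write $\la f,g\ra=\int fg$, without conjugation. It suffices to bound
$\la e^{itH}P_{ac}f,g\ra$ for real $f,g\in C_c^\infty(\R^d)$. Fix such $f,g$
and put
\[
r(\lambda)=\la(H-\lambda^2)^{-1}f,g\ra,\qquad \Im\lambda>0,\quad \Re\lambda\ne0.
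\]

\begin{lemma}\label{lem:stone}
Suppose that $r$ extends continuously to $\R\setminus\{0\}$.
\begin{enumerate}
\item[(a)] If $\lambda r\in\B$, then
$|\la e^{itH}P_{ac}f,g\ra|\le|t|^{-\frac12}\|\lambda r\|_\B$.
\item[(b)] If $r\in C^1(\R)$ and $r'\in\B$, then
$|\la e^{itH}P_{ac}f,g\ra|\le|t|^{-\frac32}\|r'\|_\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The negative spectrum of $H$ is discrete by Weyl's theorem. For $\Re z>0$,
Stone's formula in the variable $\lambda$ therefore reads
\[
\la e^{-zH}P_{ac}f,g\ra
=\frac1{\pi i}\int_\R e^{-z\lambda^2}\lambda r(\lambda)\,d\lambda .
\]
In case (b), integration by parts turns the right side into
$(2\pi iz)^{-1}\int e^{-z\lambda^2}r'(\lambda)\,d\lambda$. For any $b\in\B$,
\[
\Big|\int_\R e^{-z\lambda^2}b(\lambda)\,d\lambda\Big|
=\Big|\sqrt{\pi/z}\int_\R e^{-s^2/(4z)}\,\mu(ds)\Big|
\le\sqrt{\pi/|z|}\;\|b\|_\B .
\]
Take $z=\eps-it$ and let $\eps\downarrow0$.
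\end{proof}

Now let $V$ be as in Theorem~\ref{thm:one}. Let $\A_0\subset\B$ be the closed
ideal of Fourier transforms of $L^1$ functions, and let $\A=\C+\A_0$.
Wiener's lemma \cite[Chapter~VIII]{Katz} states that if $b\in\A$ has no zero
on $\R$ and $b(\infty)\ne0$, then $1/b\in\A$. In the rest of this section,
primes denote $x$-derivatives.

For $\Im\lambda\ge0$ the Jost solutions
$f_\pm(\lambda,x)=e^{\pm i\lambda x}m_\pm(\lambda,x)$ solve
$-u''+Vu=\lambda^2u$, with $m_\pm\to1$ as $x\to\pm\infty$. As in~\cite{DT},
$m_+$ is constructed by iterating
\[
m_+(\lambda,x)=1+\int_x^\infty D(\lambda,y-x)V(y)m_+(\lambda,y)\,dy,
\qquad D(\lambda,s)=\int_0^se^{2i\lambda\tau}\,d\tau .
\]
Here $|D(\lambda,s)|\le s$, and $D(\cdot,s)\in\A_0$ has norm $s$. For $n\ge1$
the $n$-th term of the iteration thus lies in $\A_0$. Both its modulus and its
norm are at most
\[
\int_{x<y_1<\dots<y_n}\prod_{j=1}^n(y_j-x)|V(y_j)|\,dy=\frac{\gamma(x)^n}{n!},
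\qquad\gamma(x)=\int_x^\infty(y-x)|V(y)|\,dy .
\]
So the series converges, its sum is continuous for $\Im\lambda\ge0$, and
\begin{gather}
m_+(\cdot,x)-1\in\A_0,\qquad
\|m_+(\cdot,x)-1\|_\B\le e^{\gamma(x)}-1,\label{eq:m}\\
m_+'(\lambda,x)=-\int_x^\infty e^{2i\lambda(y-x)}V(y)m_+(\lambda,y)\,dy.
\label{eq:mprime}
\end{gather}
Note that $\gamma$ decreases to $0$ at $+\infty$. The reflection $x\mapsto-x$
gives the corresponding facts for $m_-$. In particular, $f_\pm(\cdot,x)\in\B$
for every $x$, with norm bounded uniformly for $\pm x\ge0$.

Let $W[u,v]=uv'-u'v$ and $W(\lambda)=W[f_+,f_-]$. For real $\lambda\ne0$,
evaluation at $\pm\infty$ gives $W[f_\pm,\overline{f_\pm}]=\mp2i\lambda$. We
may therefore write $f_-=c_1\overline{f_+}+c_2f_+$, and taking Wronskians
yields $W(\lambda)=-2i\lambda c_1$ and $|c_1|^2-|c_2|^2=1$. Thus
$W(\lambda)\neq0$, and with $T=1/c_1$ and $\rho=c_2/c_1$ we have
\begin{equation}\label{eq:scat}
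T(\lambda)=\frac{-2i\lambda}{W(\lambda)},\qquad |T|\le1,\qquad
Tf_-=\overline{f_+}+\rho f_+ .
\end{equation}
The theorem will follow from this property of the transmission coefficient.

\begin{lemma}\label{lem:T}
$T\in\A$.
\end{lemma}

When $W(0)=0$, the difficulty is to divide $W$ by $\lambda$ without leaving
$\A$. The next lemma provides the factor $\lambda$ explicitly. Put
$\varphi_\pm(x)=f_\pm(0,x)$.

\begin{lemma}\label{lem:factor}
There are $a_\pm\in\A$ with $a_\pm(\infty)=\varphi_\pm(0)$ such that
\[
W[\varphi_\pm,f_\pm(\lambda,\cdot)]\big|_{x=0}=\pm i\lambda\,a_\pm(\lambda),
\qquad\lambda\in\R.
\]
\end{lemma}

\begin{proof}
By reflection it is enough to treat the sign $+$. The equations for
$\varphi_+$ and $f_+$ give $W[\varphi_+,f_+]'=-\lambda^2\varphi_+f_+$, and
hence
\begin{equation}\label{eq:diff}
\Big[e^{i\lambda x}\big(W[\varphi_+,f_+]-i\lambda\varphi_+f_+\big)\Big]'
=-2i\lambda\,e^{i\lambda x}\varphi_+'f_+ .
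\end{equation}
The expression being differentiated equals
$e^{2i\lambda x}(\varphi_+m_+'-\varphi_+'m_+)$, which tends to $0$ at
$+\infty$ by~\eqref{eq:mprime}. Integrating over $(0,\infty)$ gives the stated
identity with
\[
a_+(\lambda)=\varphi_+(0)m_+(\lambda,0)
+2\int_0^\infty e^{2i\lambda x}\varphi_+'(x)m_+(\lambda,x)\,dx .
\]
By~\eqref{eq:mprime} at $\lambda=0$, we have
$\int_0^\infty|\varphi_+'|\les\int_0^\infty y|V(y)|\,dy<\infty$. Split
$m_+=1+(m_+-1)$ in the integral defining $a_+$. The first part is the Fourier
transform of an $L^1$ function, and the second converges absolutely in $\A_0$
by~\eqref{eq:m}. Thus $a_+-\varphi_+(0)\in\A_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
The zeros of $\varphi_\pm$ are isolated, and translating $V$ does not change
$W(\lambda)$. So we may assume $\varphi_+(0)\varphi_-(0)\ne0$. At $x=0$,
Lemma~\ref{lem:factor} says that
$\varphi_\pm f_\pm'=\varphi_\pm'f_\pm\pm i\lambda a_\pm$. Substituting this
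into $W(\lambda)=f_+f_-'-f_+'f_-$ gives
\[
W(\lambda)=W(0)p(\lambda)-2i\lambda q(\lambda),\qquad
p=\frac{f_+f_-}{\varphi_+\varphi_-},\quad
q=\frac{f_+a_-}{2\varphi_-}+\frac{f_-a_+}{2\varphi_+},
\]
with all functions taken at $x=0$. Here $p,q\in\A$ and $q(\infty)=1$.

If $W(0)=0$, then $q=1/T$ for $\lambda\ne0$. Hence $|q|\ge1$ on $\R$, and
$T\in\A$ by Wiener's lemma. If $W(0)\ne0$, we use $(\lambda+i)^{-1}\in\A_0$.
The function $W(\lambda)/(\lambda+i)$ lies in $\A$, has no real zero, and
equals $-2i$ at infinity. By Wiener's lemma,
$T=\frac{-2i\lambda}{\lambda+i}\cdot\frac{\lambda+i}{W(\lambda)}\in\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Choose $x_0$ with $\|m_+(\cdot,x_0)-1\|_\B<1$. Then $f_+(\cdot,x_0)$ is
invertible in $\B$, so the last identity in~\eqref{eq:scat}, taken at $x_0$,
shows that $\rho\in\B$. The same identity now bounds $\|Tf_-(\cdot,x)\|_\B$
uniformly for $x\ge0$, while Lemma~\ref{lem:T} bounds it for $x\le0$. By
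reflection, $\|Tf_+(\cdot,y)\|_\B$ is also bounded for $y\in\R$. If $x\le y$,
then $y\ge0$ or $x\le0$. Therefore
\[
\sup_{x\le y}\|Tf_-(\cdot,x)f_+(\cdot,y)\|_\B<\infty .
\]
The kernel of $(H-\lambda^2)^{-1}$ is symmetric and equals
$f_-(\lambda,x)f_+(\lambda,y)/W(\lambda)$ for $x\le y$. It extends
continuously to real $\lambda\ne0$, where $\lambda/W=iT/2$. Hence
$\|\lambda r\|_\B\les\|f\|_1\|g\|_1$, and Lemma~\ref{lem:stone}(a) applies.
\end{proof}

\section{The three-dimensional case}\label{sec:three}

Let $V$ be as in Theorem~\ref{thm:three}, and write
$L^{2,s}=\la x\ra^{-s}L^2(\R^3)$. The notion of resonance is that
of~\cite{GS}.

\begin{defi}\label{def:res}
Zero is a resonance of $H$ if $(-\Delta+V)\psi=0$, in the sense of
distributions, for some $\psi\notin L^2$ that lies in $L^{2,-s}$ for all
$s>\frac12$.
\end{defi}

We work with the spaces
\[
X=L^{2,\beta/2},\qquad X^*=L^{2,-\beta/2}.
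\]
Multiplication by $V$ maps $X^*$ to $X$, and $X\subset L^1\cap L^2$ since
$\beta>3$. For $\Im\lambda\ge0$ set
\[
R_0(\lambda)(x,y)=\frac{e^{i\lambda|x-y|}}{4\pi|x-y|},\qquad
K(\lambda)=VR_0(\lambda).
\]
Thus $R_0(\lambda)=(-\Delta-\lambda^2)^{-1}$ when $\Im\lambda>0$. Primes now
denote $\lambda$-derivatives. For a function $u(\lambda,x)$ on $\R\times\R^3$
let
\[
N(u)=\int_{\R^3}\|u(\cdot,x)\|_\B\,dx .
\]
We need two propositions. The first is a standard form of the limiting
absorption principle~\cite{Ag}, and we include a proof for completeness. The
second is the bound isolated in~\cite{Gol,BG}, and its proof is where the
simplification occurs.

\begin{proposition}\label{prop:lap}
The operators $R_0(\lambda):X\to X^*$ are compact, norm continuous for
$\Im\lambda\ge0$, and $C^1$ for $\lambda\in\R$. For real $\lambda$,
\begin{equation}\label{eq:free}
\|R_0(\lambda)\|_{X\to X^*}\les\la\lambda\ra^{-1},\qquad
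\|R_0'(\lambda)\|_{X\to X^*}\les1,
\end{equation}
and $I+K(\lambda)$ is invertible on $X$.
\end{proposition}

\begin{proposition}\label{prop:main}
$N\big((I+K)^{-1}f\big)\les\|f\|_1$ for all $f\in C_c^\infty(\R^3)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $F=(I+K)^{-1}f$, $G=(I+K)^{-1}g$, and $\psi=R_0F$. By
Proposition~\ref{prop:lap}, these are defined and continuous in a neighborhood
of $\R$ in $\{\Im\lambda\ge0\}$, and they are $C^1$ on $\R$. For
$\Im\lambda>0$ we have $\psi\in H^2$ and $(H-\lambda^2)\psi=F+KF=f$. Hence
$r=\la\psi,g\ra$ extends continuously to $\R$ and is $C^1$ there.

Differentiating $F+V\psi=f$ gives $V\psi'=-F'$. Since $g=G+VR_0G$ and the
kernel of $R_0$ is symmetric,
\[
r'=\la\psi',G+VR_0G\ra=\la\psi'-R_0F',G\ra=\la R_0'F,G\ra .
\]
Written out, this is
\[
r'(\lambda)=\frac{i}{4\pi}\iint e^{i\lambda|x-y|}F(\lambda,y)G(\lambda,x)\,dx\,dy .
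\]
So $\|r'\|_\B\le N(F)N(G)\les\|f\|_1\|g\|_1$ by Proposition~\ref{prop:main},
and Lemma~\ref{lem:stone}(b) applies.
\end{proof}

The proofs of both propositions use the elementary bound
\begin{equation}\label{eq:int}
\sup_{y\in\R^3}\int_{\R^3}\frac{\la x\ra^{-a}}{|x-y|^2}\,dx<\infty,\qquad a>1.
\end{equation}
Indeed, comparing $|x|$ with $|x-y|$ shows that the integrand is at most
$h(x)+h(x-y)$, where $h(x)=\la x\ra^{-a}|x|^{-2}$ is integrable.

\subsection{Resolvent bounds}

\begin{proof}[Proof of Proposition~\ref{prop:lap}]
The kernels of $R_0$ and $R_0'$ are dominated by $|x-y|^{-1}$ and $1$,
respectively. By~\eqref{eq:int} and $\beta>3$, both majorants are square
integrable against $\la x\ra^{-\beta}\la y\ra^{-\beta}\,dx\,dy$, so they are
Hilbert--Schmidt from $X$ to $X^*$. This gives compactness and uniform bounds
for $R_0$ and $R_0'$. Continuity and the $C^1$ property follow by dominated
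convergence.

The decay in $\lambda$ comes from the wave equation, by a familiar argument
(compare \cite[Section~3.1]{DZ}). Let $C(s)=\cos(s\sqrt{-\Delta})$, a
contraction on $L^2$, and let $\chi_s$ be the indicator of $\{|x|<s/3\}$. The
strong Huygens principle gives $\chi_sC(s)\chi_s=0$. Hence
$C(s)=(1-\chi_s)C(s)+\chi_sC(s)(1-\chi_s)$, and
$\|C(s)\|_{X\to X^*}\les\la s\ra^{-\beta/2}$. Since
\[
-i\lambda R_0(\lambda)=\int_0^\infty e^{i\lambda s}C(s)\,ds,\qquad\Im\lambda>0,
\]
the operators $\lambda R_0(\lambda):X\to X^*$ are uniformly bounded. Letting
$\Im\lambda\downarrow0$ completes the proof of~\eqref{eq:free}.

For invertibility we follow Agmon~\cite{Ag}. By the Fredholm alternative it
suffices to show that $u\in X$ and $u+K(\lambda)u=0$ imply $u=0$. Put
$\psi=R_0(\lambda)u$. Then $u=-V\psi$ and $(-\Delta+V)\psi=\lambda^2\psi$, and
we must show that $\psi=0$. Since $u\in L^1$, Minkowski's inequality
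and~\eqref{eq:int} give $\psi\in L^{2,-s}$ for all $s>\frac12$. If
$\lambda=0$, then $\psi=0$ by the hypothesis of the theorem.

Let $\lambda\ne0$. As $\int\psi\bar u=-\int V|\psi|^2$ is real,
\[
0=\Im\int\psi\bar u
=\iint\frac{\sin(\lambda|x-y|)}{4\pi|x-y|}\,u(y)\overline{u(x)}\,dx\,dy
=\frac{\lambda}{16\pi^2}\int_{S^2}|\hat u(\lambda\omega)|^2\,d\omega .
\]
Thus the continuous function $\hat u\in H^1(\R^3)$ vanishes on the sphere
$|\xi|=|\lambda|$. Hardy's inequality in the radial variable, applied near
that sphere, gives $\hat u(\xi)/(|\xi|-|\lambda|)\in L^2$. Because
\[
\big||\xi|^2-(\lambda+i\eps)^2\big|\ge|\lambda|\,\big||\xi|-|\lambda|\big|,
\]
the functions $R_0(\lambda+i\eps)u$ stay bounded in $L^2$ as
$\eps\downarrow0$. They converge to $\psi$ in $X^*$, so $\psi\in L^2$, and
then $\psi\in H^2$ by the equation. Kato's theorem (\cite{Kato}, or
\cite[Theorem~XIII.58]{RS4}) states that $-\Delta+V$ has no positive
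eigenvalue if $V$ is real and bounded and $|x|V(x)\to0$ at infinity. Hence
$\psi=0$.
\end{proof}

\subsection{The Fourier transform bound}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write
\[
(I+K)^{-1}f=f-Kf+K^2f-QKf,\qquad Q=K^2(I+K)^{-1}.
\]
For any $u$, Minkowski's inequality gives
\[
N(Ku)\le\iint\frac{|V(x)|}{4\pi|x-y|}\,\|u(\cdot,y)\|_\B\,dx\,dy\les N(u),
\]
where we used $|x-y|^{-1}\le1+|x-y|^{-2}$, $V\in L^1$, and~\eqref{eq:int}.
Since $N(f)=\|f\|_1$, this settles the first three terms.

For the last term, recall that $\|b\|_\B\les\|b\|_{H^1(\R)}$ by
Cauchy--Schwarz and Plancherel. A second application of Cauchy--Schwarz, now
in $x$, shows that for $u\in C^1(\R;X)$,
\begin{equation}\label{eq:H1}
N(u)^2\les\int_{\R^3}\la x\ra^\beta\|u(\cdot,x)\|_{H^1}^2\,dx
=\int_\R\big(\|u(\lambda)\|_X^2+\|u'(\lambda)\|_X^2\big)\,d\lambda .
\end{equation}

By Proposition~\ref{prop:lap}, $(I+K)^{-1}$ is norm continuous on $\R$ and
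tends to $I$ at infinity. It is therefore uniformly bounded, and so is its
derivative $-(I+K)^{-1}K'(I+K)^{-1}$. Each term of $Q'$ keeps at least one
undifferentiated factor $K$. Thus~\eqref{eq:free} gives
\begin{equation}\label{eq:Q}
\|Q(\lambda)\|_{X\to X}+\|Q'(\lambda)\|_{X\to X}\les\la\lambda\ra^{-1}.
\end{equation}

Finally, write
\[
K(\lambda)f=\int_{\R^3}f(y)\,e^{i\lambda|y|}\,k_y(\lambda)\,dy,\qquad
k_y(\lambda,x)=V(x)\frac{e^{i\lambda(|x-y|-|y|)}}{4\pi|x-y|}.
\]
Since $\big||x-y|-|y|\big|\le|x|$ and $\beta-2>1$, the bound~\eqref{eq:int}
shows that $k_y\in C^1(\R;X)$ and
\begin{equation}\label{eq:k}
\|k_y(\lambda)\|_X^2+\|k_y'(\lambda)\|_X^2
\les\int_{\R^3}\frac{\la x\ra^{2-\beta}}{|x-y|^2}\,dx\les1,
\end{equation}
uniformly in $y$ and $\lambda$. By \eqref{eq:H1}, \eqref{eq:Q},
and~\eqref{eq:k}, we have $N(Qk_y)^2\les\int\la\lambda\ra^{-2}d\lambda\les1$.
The factor $e^{i\lambda|y|}$ does not change $N$, so
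\[
N(QKf)\le\int_{\R^3}|f(y)|\,N(Qk_y)\,dy\les\|f\|_1 .\qedhere
\]
\end{proof}

\end{document}
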